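\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\od}{\operatorname{od}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}
\title{The most diverse Condorcet domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The outer diversity of a set of linear orders measures how well it approximates a uniformly random order in swap distance. Faliszewski, Jabrocki, S{\l}uszniak, Sornat, Szufa and W\k{a}s proposed finding the Condorcet domains of highest outer diversity. We show that the maximum on $n$ alternatives is $\frac12+\frac1{n-1}-\frac{\log n}{2n^2}+O(n^{-2})$, and that every maximizer is a caterpillar group-separable domain outside a core of bounded size. We also prove a stability theorem, and show that the maximum over peak-pit domains is only $\Theta(n^{-1/2})$. Our tool is the Condorcet root poset of Gao and Peng, whose classes of equal roots tell us to which of its two alternatives each pair should be charged. As by-products, we prove the conjecture of Karpov and Slinko on symmetric maximal Condorcet domains, and show that the consistency of a complete set of never conditions can be decided in polynomial time.
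\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}
Let $X$ be a set of $n$ alternatives, and write linear orders on $X$ as words, from best to worst. A nonempty set $D$ of orders is a \emph{Condorcet domain} if no three of its members restrict to $xyz$, $yzx$ and $zxy$ on some triple. These are exactly the domains on which an odd number of voters always has a transitive majority relation \cite{Ward,Sen}. The basic extremal question is how much freedom such a restriction can leave to the voters. Traditionally, freedom is measured by $|D|$. Its maximum grows exponentially \cite{Fishburn,Raz}, at a rate that is still unknown \cite{KMRZ}.

A large domain may nevertheless be far from most orders. Let $d(u,D)$ be the least number of adjacent swaps that turn $u$ into a member of $D$. The \emph{outer diversity} of $D$, introduced in \cite{FSSW}, is
\[
\od(D):=1-2\,\E\, d(u,D)\Big/\binom n2,
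\]
where $u$ is a uniformly random order. It equals $0$ for a single order and $1$ for the set of all orders. Faliszewski, Jabrocki, S{\l}uszniak, Sornat, Szufa and W\k{a}s \cite{FJ} proposed the problem of finding the Condorcet domains that maximize it.

There is a natural candidate. For a Condorcet domain $D'$ on $X\setminus\{x\}$, its \emph{wrapping} by $x$ is the Condorcet domain
\[
x*D':=\{xv,\ vx\mid v\in D'\}.
\]
Wrapping a single alternative $n-1$ times produces the \emph{caterpillar} group-separable domain $C_n$. It was shown in \cite{FSSW} that $\od(C_n)\ge 1/2$, and $\od(C_n)$ is computed exactly in \cite{FJ}, where an exhaustive computation also shows that $C_6$ is optimal on six alternatives. The asymptotic results of \cite{FJ} concern particular families. To our knowledge, even the limit of the maximum over all Condorcet domains was not known.

In this paper, we solve the problem up to a core of bounded size.

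\begin{theorem}\label{thm: main}
There are an integer $n_0$ and a constant $\gamma\ge0$ such that, for all $n\ge n_0$, the maximum outer diversity of a Condorcet domain on $n$ alternatives is
\[
\binom n2^{-1}\Big(\gamma+\sum_{k=2}^n\frac{\lfloor k^2/2\rfloor}{k}\Big)
=\frac12+\frac1{n-1}-\frac{\log n}{2n^2}+O(n^{-2}).
\]
The maximizers are precisely the domains obtained by repeatedly wrapping a maximizer on $n_0-1$ alternatives.
\end{theorem}

Thus every Condorcet domain forces a random voter to reverse, on average, at least a $\frac14-o(1)$ fraction of her pairwise comparisons. No domain improves on the caterpillar by more than $\gamma/2$ swaps, however large $n$ is. We do not determine $\gamma$. It vanishes if and only if $C_n$ is optimal for every $n$, and our $n_0$ is far beyond the reach of enumeration.

Domains that are nearly optimal must also resemble the caterpillar. Let $r(D)$ be the least number of alternatives whose deletion turns $D$ into a subset of a caterpillar domain.

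\begin{theorem}\label{thm: stability}
There is a constant $\delta>0$ such that every Condorcet domain $D$ on $n$ alternatives satisfies
$\od(D)\le \frac12-\delta\,(r(D)/n)^2+O(1/n)$.
\end{theorem}

A \emph{never-top}, \emph{never-middle} or \emph{never-bottom condition} on a triple forbids one of its members from taking the corresponding place among the three. A domain is \emph{peak-pit} if each triple satisfies a never-top or a never-bottom condition. The record-size domains of \cite{KMRZ} are peak-pit, but the experiments of \cite{FJ} suggest that peak-pit domains have low outer diversity. We determine the order of magnitude for the whole class.

\begin{theorem}\label{thm: peak-pit}
The maximum outer diversity of a peak-pit domain on $n$ alternatives is $\Theta(n^{-1/2})$.
\end{theorem}

Our starting point is the idea of Gao and Peng \cite{GP} to encode a Condorcet domain by a preorder on roots that satisfies a local condition on each triple. This refines the description by median graphs \cite{PSmedian}. We use the classes of equal roots to charge each pair to one of its two alternatives, so that the comparisons charged to any one alternative have small VC-dimension. VC-dimension entered the subject, in a different way, through Raz \cite{Raz}. We pass from an asymptotic bound to exact structure by the deletion method familiar from extremal graph theory \cite{Simonovits}.

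The same language answers two other questions with little extra work. A domain is \emph{symmetric} if it is closed under reversal. It is \emph{decomposable} if it arises from two domains, each on at least two alternatives, by substituting the orders of the second for one alternative of the first in all possible ways. Karpov and Slinko \cite{KS} conjectured that the only nontrivial indecomposable symmetric maximal Condorcet domains are those with four orders, which they call Raynaud domains.

\begin{theorem}\label{thm: symmetric}
An indecomposable symmetric maximal Condorcet domain on at least three alternatives has exactly four orders.
\end{theorem}

Finally, as reported in \cite[Section 2.1]{FJ}, Puppe and Slinko \cite{PSbook} conjecture that it is NP-complete to decide whether a set of never-top and never-bottom conditions is satisfied by some order. Call a set of conditions \emph{complete} if it has at least one condition on every triple. For complete sets, which are the ones that define peak-pit domains, the conjecture is false unless $\mathrm P=\mathrm{NP}$.

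\begin{theorem}\label{thm: consistency}
One can decide in time $O(n^3)$ whether a complete set of never conditions on $n$ alternatives is satisfied by some order.
\end{theorem}

In Section~\ref{sec: roots}, we recall root posets and construct the charging of pairs. Section~\ref{sec: agreement} turns it into a correlation estimate. We prove Theorems~\ref{thm: main} and~\ref{thm: stability} in Section~\ref{sec: extremal}, Theorem~\ref{thm: peak-pit} in Section~\ref{sec: peak-pit}, and Theorems~\ref{thm: symmetric} and~\ref{thm: consistency} in Section~\ref{sec: further}.

\section{Crossing roots}\label{sec: roots}
\subsection{Root posets}
Throughout, $D$ is a Condorcet domain on $X$. A \emph{root} is an ordered pair $xy$ of distinct alternatives, standing for $e_x-e_y$ in type $A_{n-1}$, and $-xy:=yx$. For an order $w$, put $s_{xy}(w)=1$ if $x$ is above $y$ in $w$, and $s_{xy}(w)=-1$ otherwise. Up to a global sign, the following preorder is the poset $\varphi(D)$ of \cite{GP}.

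\begin{defin}
The \emph{root poset} of $D$ is given by $\alpha\le\beta$ if $s_\alpha(w)\ge s_\beta(w)$ for all $w\in D$. We write $\alpha\sim\beta$, and call the roots \emph{equal}, if $\alpha\le\beta\le\alpha$. Two roots $\alpha,\beta$ \emph{cross} if $\alpha$ is comparable with neither $\beta$ nor $-\beta$.
\end{defin}

In other words, $\alpha\sim\beta$ means that $s_\alpha=s_\beta$ on $D$, and crossing means that $(s_\alpha,s_\beta)$ takes all four values on $D$. The local condition of \cite{GP} says that each triple carries either a chain of three roots or an equality between two roots. A crossing forces the second case. We include the short direct proof.

\begin{lemma}\label{lem: triangle}
If $xy$ and $xz$ cross, then the restriction of $D$ to $\{x,y,z\}$ is
\[
\{zxy,\ yxz,\ xzy,\ yzx\}\quad\text{or}\quad\{zxy,\ yxz,\ xyz,\ zyx\}.
\]
In particular, $yx\sim yz$ or $zx\sim zy$, and $D$ is not peak-pit.
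\end{lemma}
\begin{proof}
The four sign patterns show that the restriction contains $zxy$, $yxz$, one of $xyz,xzy$, and one of $yzx,zyx$. As it contains $zxy$, it cannot contain both $xyz$ and $yzx$. As it contains $yxz$, it cannot contain both $xzy$ and $zyx$. This leaves the two listed sets. In the first $y$ is never in the middle, and in the second $z$ is never in the middle. In both, each alternative occurs at the top and at the bottom.
\end{proof}

\subsection{Charging the pairs}
A set $T\subseteq\{\pm1\}^Y$ \emph{shatters} $Y'\subseteq Y$ if it projects onto $\{\pm1\}^{Y'}$. Its \emph{VC-dimension} is the largest size of a shattered set.

\begin{defin}
For $x\in X$ and $Y\subseteq X\setminus\{x\}$, let $\dim(x,Y)$ be the VC-dimension of $\{(s_{xy}(w))_{y\in Y}\mid w\in D\}$. We say that $x$ \emph{shatters} $Y$ if $\dim(x,Y)=|Y|$.
\end{defin}

If $x$ shatters $Y$, then the roots $xy$ with $y\in Y$ cross pairwise. By Lemma~\ref{lem: triangle},
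\begin{equation}\label{eq: tournament}
\text{any two elements of $Y$ can be labeled $y,z$ so that } yx\sim yz.
\end{equation}
An alternative may shatter all the others. The next proposition gets around this.

\begin{prop}\label{prop: charging}
There are sets $O_x\subseteq X\setminus\{x\}$, for $x\in X$, with $\dim(x,O_x)\le\sqrt{2n}$, such that for all $x\ne y$ exactly one of $y\in O_x$ and $x\in O_y$ holds.
\end{prop}
\begin{proof}
Let $N(x,y):=\{z\ne x\mid xz\sim xy\}$. Put $y\in O_x$ if $|N(x,y)|>|N(y,x)|$, and break ties by a fixed order on $X$. Suppose that $x$ shatters a set $Y\subseteq O_x$ of size $d$. The sets $N(x,y)$ with $y\in Y$ are disjoint, since crossing roots are not equal. On the other hand, $N(y,x)$ contains $x$ and every $z\in Y$ with $yz\sim yx$. Hence \eqref{eq: tournament} gives
\[
n-1\ge\sum_{y\in Y}|N(x,y)|\ge\sum_{y\in Y}|N(y,x)|\ge d+\binom d2\ge\frac{d^2}2. \qedhere
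\]
\end{proof}

\begin{ex}
Let $C_n$ be obtained from $x_1$ by wrapping with $x_2,\ldots,x_n$ in turn. Then $x_1$ shatters all the other alternatives. For $j<k$, we have $N(x_k,x_j)=\{x_1,\ldots,x_{k-1}\}$ and $N(x_j,x_k)=\{x_k\}$. So we may take $O_{x_k}=\{x_1,\ldots,x_{k-1}\}$, and $\dim(x_k,O_{x_k})\le 1$ for all $k$.
\end{ex}

\section{Agreement with a random order}\label{sec: agreement}
\subsection{Wrapping and deletion}
For orders $u$ and $w$, let $\langle u,w\rangle:=\sum_{\{x,y\}}s_{xy}(u)s_{xy}(w)$. This is $\binom n2$ minus twice their swap distance, so
\[
A(D):=\E\max_{w\in D}\langle u,w\rangle=\binom n2\od(D).
\]
We generate $u$ by sorting independent random variables $\xi_x$, uniform on $[-1,1]$, in decreasing order. Let $w(u)\in D$ attain the maximum, with ties broken by a fixed rule. Define the random signs
\[
\sigma_{xy}:=s_{xy}(u),\qquad t_{xy}:=s_{xy}(w(u)),\qquad h_x:=\operatorname{sign}\xi_x,
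\]
and the numbers
\[
\tau_{xy}:=\E[t_{xy}\sigma_{xy}],\qquad \kappa_x:=\sum_{y\ne x}\tau_{xy},\qquad p_{xy}:=\PP(t_{xy}\ne h_x).
\]
Then $\tau_{xy}=\tau_{yx}$ and $\sum_x\kappa_x=2A(D)$. The $h_x$ are independent fair signs. Given $\xi_x$, the signs $\sigma_{xy}$ with $y\ne x$ are independent and have mean $\xi_x$. Since the position of $x$ in $u$ is uniform,
\[
c_n:=\E\Big|\sum_{y\ne x}\sigma_{xy}\Big|=\frac1n\sum_{j=0}^{n-1}|n-1-2j|=\frac{\lfloor n^2/2\rfloor}{n}.
\]
Write $D-x$ for the restriction of $D$ to $X\setminus\{x\}$, which is again a Condorcet domain. Call $x$ \emph{extreme} if it is first or last in each order of $D$. Equivalently, all the roots $xy$ are equal.

\begin{lemma}\label{lem: deletion}
For every $x$, we have $A(D)\le A(D-x)+\kappa_x$. If $x$ is extreme, then $A(D)\le A(D-x)+c_n$, with equality if and only if $D=x*(D-x)$.
\end{lemma}
\begin{proof}
The restriction $u'$ of $u$ to $X\setminus\{x\}$ is uniform, and the restriction of $w(u)$ lies in $D-x$. This gives the first inequality. If $x$ is extreme, then $D\subseteq x*(D-x)$, and for every $u$,
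\[
\max_{w\in D}\langle u,w\rangle\le\max_{w\in x*(D-x)}\langle u,w\rangle=\max_{v\in D-x}\langle u',v\rangle+\Big|\sum_{y\ne x}\sigma_{xy}\Big|.
\]
Now take expectations. The inequality is strict for any $u\in x*(D-x)$ that is not in $D$.
\end{proof}

In particular, $A(C_n)=c_2+\cdots+c_n$, which recovers the value of $\od(C_n)$ found in \cite{FJ}.

\subsection{The correlation estimate}
We use the following classical consequence of Dudley's entropy bound.

\begin{theorem}[{\cite{Dudley}, see \cite[Section 8.3]{Vershynin}}]\label{thm: VC}
There is an absolute constant $K$ with the following property. If $d\ge1$, the set $T\subseteq\{\pm1\}^Y$ has VC-dimension at most $d$, and $(\zeta_y)_{y\in Y}$ are independent random variables in $[-1,1]$, then
\[
\E\max_{t\in T}\Big|\sum_{y\in Y}t_y(\zeta_y-\E\zeta_y)\Big|\le K\sqrt{d\,|Y|}.
\]
\end{theorem}

This is often stated for independent fair signs $\epsilon_y$. The general case follows by symmetrization, because $\E_\epsilon\max_t|\sum_y t_y\epsilon_y\zeta_y|$ is convex in $\zeta$ and so is largest at a vertex of the cube.

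\begin{lemma}\label{lem: estimate}
For all $x\ne y$, we have $\tau_{xy}\le\frac12+2p_{xy}$. If $d\ge1$ and $\dim(x,Y)\le d$, then
\[
\sum_{y\in Y}\tau_{xy}\le\sum_{y\in Y}\E[\xi_xt_{xy}]+K\sqrt{dn}\le\sum_{y\in Y}\Big(\frac12-p_{xy}^2\Big)+K\sqrt{dn}.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\E[h_x\sigma_{xy}]=\E|\xi_x|=\frac12$. For the second, note that the vector $(t_{xy})_{y\in Y}$ always lies in a fixed set of VC-dimension at most $d$. Conditioning on $\xi_x$ and applying Theorem~\ref{thm: VC} with $\zeta_y=\sigma_{xy}$, we get
\[
\E\sum_{y\in Y}t_{xy}(\sigma_{xy}-\xi_x)\le K\sqrt{dn}.
\]
Since $|\xi_x|$ is uniform on $[0,1]$, its integral over an event of probability $p$ is at least $p^2/2$. Therefore
\[
\E[\xi_xt_{xy}]=\frac12-2\,\E\big[|\xi_x|\,\mathbf 1_{t_{xy}\ne h_x}\big]\le\frac12-p_{xy}^2. \qedhere
\]
\end{proof}

Applying the lemma to the sets of Proposition~\ref{prop: charging} and summing over $x$, we obtain
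\begin{equation}\label{eq: global}
A(D)\le\frac{n^2}4-\sum_{x\in X}\sum_{y\in O_x}p_{xy}^2+O(n^{7/4}).
\end{equation}
This already shows that the maximum outer diversity tends to $\frac12$.

\section{Extremal domains}\label{sec: extremal}
Theorems~\ref{thm: main} and~\ref{thm: stability} both follow from the next proposition.

\begin{prop}\label{prop: extreme}
There are constants $\delta>0$ and $n_0$ such that, if $n\ge n_0$ and $\kappa_x\ge(\frac12-\delta)n$ for all $x\in X$, then $D$ has an extreme alternative.
\end{prop}

Write $x\to y$ if $p_{xy}\le\frac1{10}$, and call $x$ and $y$ \emph{adjacent} if $x\to y$ or $y\to x$. We first show that every alternative is adjacent to most of the others. We then convert this probabilistic statement into exact equalities in the root poset.

\subsection{Most pairs are adjacent}
\begin{lemma}\label{lem: dense}
There is a constant $\delta>0$ such that, if $n$ is large and $\kappa_x\ge(\frac12-\delta)n$ for all $x$, then each alternative fails to be adjacent to at most $n/10$ others.
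\end{lemma}
\begin{proof}
Define $\varepsilon$ by $(3+2K)\varepsilon=10^{-3}$, and let $\delta=\varepsilon^6$. The hypothesis gives $A(D)\ge n^2/4-\delta n^2/2$. So for large $n$, the double sum in \eqref{eq: global} is at most $\delta n^2$. Call a pair $\{y,z\}$ \emph{loose} if $p_{yz}>\varepsilon$ and $p_{zy}>\varepsilon$. Each loose pair contributes more than $\varepsilon^2$ to that sum, so there are at most $\varepsilon^4n^2$ loose pairs.

Fix $a\in X$, and split $X\setminus\{a\}$ into
\[
Z:=\{y\mid p_{ya}\le\varepsilon\}\quad\text{and}\quad R:=\{y\mid p_{ya}>\varepsilon\}.
\]
We claim that $\dim(a,R)\le2\varepsilon^2n$. Suppose that $a$ shatters a set $Y\subseteq R$ of size $d$. By \eqref{eq: tournament}, label each pair in $Y$ as $y,z$ with $ya\sim yz$. Then $t_{yz}=t_{ya}$, so $p_{yz}=p_{ya}>\varepsilon$. If the pair is not loose, then $p_{zy}\le\varepsilon$, which says that $t_{ya}=-h_z$ with probability at least $1-\varepsilon$. For a given $y$, this holds for at most one $z$, because $\PP(h_z\ne h_{z'})=\frac12>2\varepsilon$ when $z\ne z'$. Hence at most $d$ pairs in $Y$ are not loose, and $\binom d2-d\le\varepsilon^4n^2$. This gives $d\le3+\sqrt2\,\varepsilon^2n$, which proves the claim for large $n$.

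Now apply the first part of Lemma~\ref{lem: estimate} to $\tau_{ay}=\tau_{ya}$ for $y\in Z$, and the second part to $a$ and $R$. We get
\[
\Big(\frac12-\delta\Big)n\le\kappa_a\le\frac n2+2\varepsilon n-\sum_{y\in R}p_{ay}^2+2K\varepsilon n.
\]
Thus $\sum_{y\in R}p_{ay}^2\le(3+2K)\varepsilon n=n/1000$, and at most $n/10$ elements $y\in R$ have $p_{ay}>\frac1{10}$. The other elements of $R$ satisfy $a\to y$, and all elements of $Z$ satisfy $y\to a$.
\end{proof}

\subsection{From adjacency to equal roots}
\begin{lemma}\label{lem: rigid}
If $n\ge10$ and each alternative fails to be adjacent to at most $n/10$ others, then $D$ has an extreme alternative.
\end{lemma}
\begin{proof}
Say that a root $\alpha$ \emph{follows} $x$ if $\PP(t_\alpha\ne h_x)\le\frac1{10}$ or $\PP(t_\alpha\ne-h_x)\le\frac1{10}$. If $x\to y$, then both $xy$ and $yx$ follow $x$. By independence of the $h_x$, a root follows at most one alternative, so $x\to y$ and $y\to x$ cannot both hold. If $\alpha$ and $\beta$ follow different alternatives, then $(t_\alpha,t_\beta)$ takes each of its four values with probability at least $\frac14-\frac2{10}>0$, so $\alpha$ and $\beta$ cross. Finally, $x\to y$ and $xy\sim xz$ imply $x\to z$.

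Let $\Out(x):=\{y\mid x\to y\}$. We establish four facts, in which different letters denote different alternatives.
\begin{itemize}
\item[(1)] If $x\to z$ and $y\to z$, then $x$ and $y$ are adjacent.
\item[(2)] If $x\to y\to z$ and $x,z$ are adjacent, then $xy\sim xz$, and so $x\to z$.
\item[(3)] If $x\to y\to z$ and $x\to y'\to z$, then $x\to z$.
\item[(4)] If $|\Out(x)|\ge n/10+2$, then $x$ is adjacent to every other alternative.
\end{itemize}

For (1), the roots $zx$ and $zy$ cross. Lemma~\ref{lem: triangle} gives $xz\sim xy$ or $yz\sim yx$, so $x\to y$ or $y\to x$.

For (2) and (3), suppose that $x\to y\to z$. Then $yx$ and $yz$ cross, so $xy\sim xz$ or $zy\sim zx$. In the latter case, $xz$ follows $y$. This is impossible if $x$ and $z$ are adjacent, since $xz$ then follows $x$ or $z$. It also cannot happen for two different choices of $y$.

For (4), take $z\notin\Out(x)\cup\{x\}$. It is adjacent to at least two elements of $\Out(x)$. If $z\to y$ for one such element $y$, apply (1). Otherwise, apply (3).

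Now choose $x$ with $|\Out(x)|$ maximum. Averaging gives
\[
|\Out(x)|\ge\frac12\Big(n-1-\frac n{10}\Big)\ge\frac{2n}5,
\]
so $x$ is adjacent to every other alternative by (4). Suppose that $a\to x$ for some $a$. By (2), every element of $\Out(x)$ that is adjacent to $a$ lies in $\Out(a)$. Hence $|\Out(a)|\ge3n/10\ge n/10+2$, and $a$ is adjacent to every other alternative by (4). Then $\Out(a)\supseteq\Out(x)\cup\{x\}$, contrary to the choice of $x$. Therefore $\Out(x)=X\setminus\{x\}$.

By (2), we now have $xy\sim xz$ whenever $y,z\in X\setminus\{x\}$ are adjacent. The adjacency graph on $X\setminus\{x\}$ has minimum degree at least $n-2-n/10\ge(n-2)/2$, so it is connected. Hence all the roots $xy$ are equal, and $x$ is extreme.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: extreme}]
Combine Lemmas~\ref{lem: dense} and~\ref{lem: rigid}.
\end{proof}

\subsection{The maximum and its stability}
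Take $\delta$ and $n_0$ from Proposition~\ref{prop: extreme}, and enlarge $n_0$ so that $(\frac12-\delta)n\le c_n$ for all $n\ge n_0$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $A_n$ be the maximum of $A(D)$ over Condorcet domains on $n$ alternatives. Wrapping a maximizer shows that $A_n\ge A_{n-1}+c_n$. Hence $\gamma_n:=A_n-A(C_n)$ is nonnegative and nondecreasing.

Let $n\ge n_0$, and suppose that $A(D)=A_n$. By Lemma~\ref{lem: deletion}, every $x$ satisfies
\[
\kappa_x\ge A_n-A_{n-1}\ge c_n\ge\Big(\frac12-\delta\Big)n.
\]
So $D$ has an extreme alternative $x$, by Proposition~\ref{prop: extreme}. Using Lemma~\ref{lem: deletion} again,
\[
A_{n-1}+c_n\le A(D)\le A(D-x)+c_n\le A_{n-1}+c_n.
\]
Equality holds throughout. Thus $A_n=A_{n-1}+c_n$, the domain $D-x$ is a maximizer, and $D=x*(D-x)$. Conversely, every wrapping of a maximizer attains $A_{n-1}+c_n$. By induction, we obtain the description of the maximizers and the exact formula, with $\gamma=\gamma_{n_0-1}$. The expansion follows from
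\[
\sum_{k=2}^nc_k=\frac{n(n+1)}4-\sum_{\substack{k\le n\\ k\text{ odd}}}\frac1{2k}=\frac{n(n+1)}4-\frac{\log n}4+O(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stability}]
Delete alternatives one at a time until fewer than $n_0$ remain. When $k$ remain, delete an extreme alternative of the current domain if there is one. This lowers $A$ by at most $c_k\le k/2$. Otherwise, Proposition~\ref{prop: extreme} provides an alternative whose deletion lowers $A$ by at most $(\frac12-\delta)k$. Suppose that the second case occurs $q$ times. The corresponding values of $k$ are distinct, so their sum is at least $q^2/2$, and
\[
A(D)\le\binom{n_0}2+\frac{n(n+1)}4-\frac{\delta q^2}2.
\]
Each alternative deleted in the first case is always above all, or below all, of those deleted later. So the restriction of $D$ to these alternatives lies in a caterpillar domain, and $r(D)\le q+n_0$. Hence $q^2\ge r(D)^2-2n_0n$. Dividing by $\binom n2$ gives the result.
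\end{proof}

\section{Peak-pit domains}\label{sec: peak-pit}
In a peak-pit domain no charging is needed, and the main term of Lemma~\ref{lem: estimate} is itself small.

\begin{proof}[Proof of Theorem~\ref{thm: peak-pit}]
Let $D$ be peak-pit. By Lemma~\ref{lem: triangle}, no two roots $xy$ and $xz$ cross, so $\dim(x,X\setminus\{x\})\le1$ for all $x$. Lemma~\ref{lem: estimate} gives
\[
2A(D)\le\E\sum_x\xi_x\sum_{y\ne x}t_{xy}+Kn^{3/2}.
\]
For $w\in D$ and $1\le k<n$, let $b^k(w)\in\{\pm1\}^X$ equal $1$ exactly on the top $k$ alternatives of $w$. If $x$ has position $i$ in $w$, then
\[
\sum_{y\ne x}s_{xy}(w)=n+1-2i=\sum_{k=1}^{n-1}b^k_x(w).
\]
The set $T$ of all the vectors $b^k(w)$ shatters no triple $\{x,y,z\}$. Indeed, the pattern $(1,-1,-1)$ is missing if $x$ is never top, and $(-1,1,1)$ is missing if $x$ is never bottom. By Theorem~\ref{thm: VC},
\[
\E\sum_x\xi_x\sum_{y\ne x}t_{xy}\le(n-1)\,\E\max_{b\in T}\sum_xb_x\xi_x\le K\sqrt2\,n^{3/2}.
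\]
Hence $\od(D)=O(n^{-1/2})$.

For the lower bound, an order $w$ and its reverse form a peak-pit domain with $A=\E|\langle u,w\rangle|$. Kendall's statistic $\langle u,w\rangle$ is asymptotically normal with variance $n(n-1)(2n+5)/18$ \cite{Kendall}. So $A=\Omega(n^{3/2})$.
\end{proof}

\section{Two further applications}\label{sec: further}
\subsection{Symmetric domains}
As observed in \cite{GP}, the root poset of a symmetric domain is an equivalence relation. We combine this with the following theorem of Gallai.

\begin{theorem}[\cite{Gallai,GS}]\label{thm: Gallai}
Suppose that the edges of a complete graph on at least two vertices are colored so that no triangle has three different colors. Then the vertices can be partitioned into at least two nonempty parts so that at most two colors appear on edges between different parts.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: symmetric}]
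Let $D$ be a symmetric maximal Condorcet domain with $n\ge3$. Give $\{x,y\}$ and $\{x',y'\}$ the same color if $xy\sim\pm x'y'$. For roots $\alpha,\beta$ of different colors, both $s_\alpha=s_\beta$ and $s_\alpha=-s_\beta$ occur in $D$. Reversing these orders shows that $\alpha$ and $\beta$ cross. By Lemma~\ref{lem: triangle}, no triangle has three different colors.

If there are at most two colors, then $|D|\in\{2,4\}$. An order and its reverse are never cyclic shifts of each other on a triple, so any third order can be added to them. By maximality, $|D|=4$.

If there are at least three colors, then by Theorem~\ref{thm: Gallai} one of them, say red, has a connected component with vertex set $V$, where $2\le|V|<n$. Let $\{x,y\}\subseteq V$ be red, and let $z\notin V$. Neither $\{x,z\}$ nor $\{y,z\}$ is red, so $xy$ and $xz$ cross and $yx\not\sim yz$. Lemma~\ref{lem: triangle} gives $zx\sim zy$. As $V$ is connected, the roots $zx$ with $x\in V$ are all equal. Hence $V$ is an interval in every order of $D$.

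Fix $v\in V$. In the restriction of $D$ to $(X\setminus V)\cup\{v\}$, substitute for $v$ the orders of the restriction of $D$ to $V$, in all possible ways. The result contains $D$. It is a Condorcet domain, since a triple with exactly two elements in $V$ satisfies a never-middle condition and every other triple inherits its orders from $D$. By maximality, it equals $D$, so $D$ is decomposable.
\end{proof}

\subsection{Consistency of never conditions}
\begin{proof}[Proof of Theorem~\ref{thm: consistency}]
Regard each root $xy$ as a Boolean literal with negation $yx$, so that assignments are tournaments on $X$. Replace each condition on a triple $\{x,y,z\}$ by the corresponding relations of the root poset, read as implications:
\[
\begin{array}{ll}
x\text{ never top:}& xy\Rightarrow zx,\quad xy\Rightarrow zy,\quad xz\Rightarrow yz;\\
x\text{ never bottom:}& yx\Rightarrow xz,\quad yx\Rightarrow yz,\quad zx\Rightarrow zy;\\
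x\text{ never middle:}& xy\Rightarrow xz,\quad xz\Rightarrow xy.
\end{array}
\]
In the first row, $xy$ forces the order $zxy$, and $xz$ forces $yxz$. If both are false, we get $yzx$ or $zyx$. The second row is the reverse of the first, and the third says that $x$ is first or last. So each row is satisfied by exactly the four orders that the condition allows, and by neither cyclic tournament.

Since every triple carries a condition, a satisfying assignment has no cyclic triangle and is therefore a linear order. The orders that satisfy the conditions are thus the solutions of a 2-SAT instance of size $O(n^3)$, whose satisfiability can be decided in linear time \cite{APT}.
\end{proof}

\begin{remark}
Completeness is essential. If triples may carry no condition, then the problem is NP-complete for a classical reason. An alternative lies between two others exactly when it is neither top nor bottom among the three, and satisfiability of betweenness constraints is NP-complete \cite{Opatrny}.
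\end{remark}

\end{document}
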